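\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{define}[theorem]{Definition}

\begin{document}

\title[A superlinear lower bound for Pachner moves]{A superlinear lower bound for Pachner moves on 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of Pachner moves needed to relate two triangulations of the same closed 3-manifold admits no universal bound that is linear in the number of tetrahedra. The product of a genus $g$ surface and a circle has one-vertex triangulations with $n=12g-6$ tetrahedra that are at least $\frac{1}{60}n\log_2 n-O(n)$ moves apart. We also give simplicial examples whose distance has order exactly $n\log n$.

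\bigskip

\noindent 2020 {\em Mathematics Classification:} 57Q15, 57K30, 05C30.
\end{abstract}

\maketitle

\section{Introduction}

Any two triangulations $T$, $T'$ of a closed 3-manifold are related, up to isomorphism, by a finite sequence of local modifications known as Pachner moves \cite{Pachner}; see Definition \ref{move}. Let $d(T,T')$ denote the length of a shortest such sequence. A basic problem of computational topology is to determine how large $d(T,T')$ can be when $T$ and $T'$ have $n$ tetrahedra. Work on this problem has concentrated on upper bounds. For $S^3$, Mijatovi\'c \cite{Mij1} gave a bound that is exponential in $n^2$; see also King \cite{King}. Further bounds are known for many Seifert fibered spaces \cite{Mij2} and for geometric triangulations \cite{KP}. The computational complexity of finding short sequences is studied by Tillmann and Tsvietkova \cite{TT}.

Much less is known in the other direction. The experiments of Burton \cite{Burton} found only very short sequences for small triangulations of $S^3$. For the parallel problem about Reidemeister moves there is a quadratic lower bound, due to Hass and Nowik \cite{HN}. For Pachner moves in dimension three we know of no earlier lower bound that grows faster than $n$, even when the manifold is allowed to depend on $n$. In this note we prove such a bound.

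Let $\Sigma_g$ denote the closed orientable surface of genus $g\geq 1$. All logarithms are to base $2$.

\begin{theorem}\label{mainintro}
There is a constant $C$ with the following property. For every $g\geq 1$, the manifold $\Sigma_g\times S^1$ has one-vertex triangulations $T$, $T'$, each with $n=12g-6$ tetrahedra, such that
\begin{equation}\label{first}
d(T,T')\ \geq\ \frac{1}{60}\, n\log n-Cn.
\end{equation}
\end{theorem}

The triangulations here carry no labels or markings, so a sequence of moves may realize any homeomorphism between them. No restriction is placed on the size or on the number of vertices of the intermediate triangulations.

\begin{corollary}\label{nolinear}
There is no constant $c$ such that any two triangulations of a closed, orientable, irreducible 3-manifold, with $n$ tetrahedra each, are related by at most $cn$ Pachner moves.
\end{corollary}

The proof compares the number of triangulations of $\Sigma_g\times S^1$ with the number that can be reached in $m$ moves. For the first count we use the enumeration of one-vertex triangulations of surfaces \cite{WL, BV}. For the second we use the encoding method of Sleator, Tarjan and Thurston \cite{STT}, who introduced it to prove an $n\log n$ bound for flips of labeled planar triangulations.

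The earlier result closest to ours is a theorem of Disarlo and Parlier \cite{DP}, whose lower bound also rests on \cite{STT}: the largest flip distance between one-vertex triangulations of $\Sigma_g$, taken up to homeomorphism, has order $g\log g$. Theorem \ref{mainintro} is not a formal consequence of this, since Pachner moves need not respect a product structure. It shows that passing through three-dimensional triangulations saves, in the worst case, no more than a constant factor. Combining our argument with the upper bound of \cite{DP} gives the following.

\begin{theorem}\label{simplicial}
There are constants $c_1,c_2>0$ such that, for all large $g$, the manifold $\Sigma_g\times S^1$ has simplicial triangulations $S$, $S'$, each with $n=648(2g-1)$ tetrahedra, for which
$$c_1\, n\log n\ \leq\ d(S,S')\ \leq\ c_2\, n\log n.$$
\end{theorem}

In both theorems the manifold grows with $n$, and we do not obtain a superlinear bound for any fixed manifold. By Theorem \ref{ball} below, a linear upper bound for $S^3$ would imply that $S^3$ has only exponentially many triangulations with $n$ tetrahedra, which is a question raised by Gromov \cite{Gromov}. Our results leave the following open.

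\begin{problem}
Is there a superlinear lower bound for Pachner moves between triangulations of $S^3$? Is there one within the class of closed hyperbolic 3-manifolds?
\end{problem}

In Section 2 we define the moves and record when two of them commute. In Section 3 we construct and count triangulations of $\Sigma_g\times S^1$. In Section 4 we encode sequences of moves and prove a stronger form of Theorem \ref{mainintro}, which applies to almost all pairs in our family. In Section 5 we prove Theorem \ref{simplicial}.

\section{Pachner moves}

A \emph{triangulation} of a closed 3-manifold $M$ is a finite set of tetrahedra whose two-dimensional faces are identified in pairs by affine maps, so that no edge is identified with itself in reverse and the quotient is homeomorphic to $M$. We reserve the word \emph{face} for a two-dimensional face of one of the tetrahedra. The image in $M$ of a pair of identified faces is a \emph{triangle}. Thus a triangulation with $n$ tetrahedra has $4n$ faces and $2n$ triangles. An \emph{isomorphism} of triangulations is a bijection between their tetrahedra, together with affine bijections between corresponding tetrahedra, that respects the face pairings. Simplicial triangulations are a special case.

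Let $F_0,\dots,F_4$ be the facets of a 4-simplex $\Delta$. For $1\leq k\leq 4$, the complexes
$$B_k=F_0\cup\dots\cup F_{k-1}\quad\text{and}\quad B_k'=F_k\cup\dots\cup F_4$$
are 3-balls with the same boundary.

\begin{define}\label{move}
A \emph{site} in a triangulation consists of distinct tetrahedra $\sigma_0,\dots,\sigma_{k-1}$, where $1\leq k\leq 4$, and affine bijections $\sigma_i\to F_i$, such that for $i\neq j$ the faces of $\sigma_i$ and $\sigma_j$ corresponding to $F_i\cap F_j$ are paired by the induced map. These faces are the \emph{inner faces} of the site.

The \emph{Pachner move} at the site deletes $\sigma_0,\dots,\sigma_{k-1}$ and inserts a copy of $B_k'$. The faces on $\partial B_k'=\partial B_k$ inherit their pairings from the corresponding faces of the deleted tetrahedra.
\end{define}

For $k=1,2,3,4$ these are the usual $1$--$4$, $2$--$3$, $3$--$2$ and $4$--$1$ moves. They include the bistellar moves on simplicial complexes, so our lower bounds apply to those as well. We will use the following properties.

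\smallskip

(i) The numbers of tetrahedra deleted and created by a move add up to five.

\smallskip

(ii) Each tetrahedron $\sigma$ of a site has $k-1\leq 3$ inner faces. The other tetrahedra of the site are exactly those attached to $\sigma$ along these faces. This holds because any two facets of $\Delta$ share a face.

\smallskip

(iii) A move is determined by its set of deleted tetrahedra and its set of inner faces. Indeed, these data determine the identification with $B_k$ up to a simplicial automorphism of $B_k$, and every such automorphism extends to $\partial\Delta$. We regard two sites with the same tetrahedra and the same inner faces as equal.

\smallskip

(iv) Two faces that belong to tetrahedra not deleted by a move are paired after the move if and only if they were paired before it, and the pairing map is unchanged.

\begin{lemma}\label{commute}
Let $\mu$ and $\nu$ be consecutive moves, and suppose that $\nu$ deletes no tetrahedron created by $\mu$. Then the two moves can be performed in the opposite order, at the same sites and with the same result.
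\end{lemma}

\begin{proof}
The tetrahedra deleted by $\nu$ are present before $\mu$ and are distinct from those deleted by $\mu$. By (iv), the site of $\nu$ is already a site before $\mu$, and the site of $\mu$ is still a site after $\nu$. In either order the same two balls are inserted. Also in either order, each of their boundary faces takes the place, in the original face pairing, of the corresponding face of a deleted tetrahedron.
\end{proof}

\section{Triangulations of products}

We consider triangulations of $\Sigma_g$ with a single vertex; loops and multiple edges are allowed. Such a triangulation has $6g-3$ edges and $4g-2$ triangles. Let $t_g$ be their number up to homeomorphism of $\Sigma_g$. The following formula goes back, in dual form, to Walsh and Lehman \cite{WL}; see also Bacher and Vdovina \cite{BV}.

\begin{theorem}\label{rooted}
Up to orientation-preserving homeomorphism, the number of one-vertex triangulations of $\Sigma_g$ with a distinguished oriented edge is
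$$\frac{2\,(6g-3)!}{12^g\, g!\,(3g-2)!}.$$
\end{theorem}

A homeomorphism class contributes at most $2(12g-6)$ to this count. Since $6g-3=g+(3g-2)+(2g-1)$, we have $(6g-3)!\geq g!\,(3g-2)!\,(2g-1)!$. Hence $t_g\geq (2g-2)!/(6\cdot 12^g)$. By Stirling's formula there is a constant $C_0$ such that, for all $g\geq 1$,
\begin{equation}\label{tg}
\log t_g\ \geq\ 2g\log g-C_0\,g.
\end{equation}

To triangulate the product with a circle we first orient the edges of the surface.

\begin{lemma}\label{orient}
The edges of a one-vertex triangulation of $\Sigma_g$ can be oriented so that the sides of no triangle are oriented cyclically.
\end{lemma}

\begin{proof}
The dual graph is trivalent and has an even number of vertices. Join all of them to one additional vertex. In the resulting connected graph every degree is even, so we may orient its edges along an Euler circuit. After the additional vertex is removed, every vertex has in-degree one or two.

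Now fix an orientation of $\Sigma_g$, and orient each edge of the triangulation so that its dual edge crosses it from left to right. A cyclically oriented triangle would correspond to a source or a sink of the dual graph, and there are none.
\end{proof}

Suppose that the edges of a triangulated surface are oriented with no cyclic triangle. The corners of each triangle are then ordered, say $a<b<c$, with every side pointing toward its larger end. Write $u_i=(u,i)$, and divide the prism $[a,b,c]\times[0,1]$ into the three tetrahedra
\begin{equation}\label{prism}
[a_0,b_0,c_0,c_1],\qquad [a_0,b_0,b_1,c_1],\qquad [a_0,a_1,b_1,c_1].
\end{equation}
The square over an edge oriented from $u$ to $v$ receives the diagonal $[u_0,v_1]$. This depends only on the orientation of the edge, so the prisms fit together to triangulate the product of the surface with $[0,1]$.

Choose one triangulation $\tau$ in each of the $t_g$ classes, and orient its edges by Lemma \ref{orient}. Apply \eqref{prism} and glue $\Sigma_g\times\{1\}$ to $\Sigma_g\times\{0\}$ by the identity. We obtain a one-vertex triangulation $T(\tau)$ of $\Sigma_g\times S^1$ with $n=12g-6$ tetrahedra. Let $\mathcal P_g$ be the set of isomorphism classes of the triangulations $T(\tau)$.

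\begin{lemma}\label{many}
We have $|\mathcal P_g|\geq 2^{-2n}\,t_g$.
\end{lemma}

\begin{proof}
Fix a triangulation $U$ representing a class in $\mathcal P_g$. For each chosen $\tau$ with $T(\tau)\cong U$, pick an isomorphism. Let $H(\tau)$ be the image under it of the set of triangles of $T(\tau)$ that lie in $\Sigma_g\times\{0\}$. The union of the triangles in $H(\tau)$, with the cell structure it inherits from $U$, is a copy of $(\Sigma_g,\tau)$. Thus $H(\tau)$ determines $\tau$. Since $U$ has $2n$ triangles, at most $2^{2n}$ of the chosen $\tau$ satisfy $T(\tau)\cong U$.
\end{proof}

\section{Encoding sequences of moves}

Recording the position of each move costs about $\log n$ bits per move, which together with Lemma \ref{many} would give only a linear lower bound. The idea of Sleator, Tarjan and Thurston \cite{STT} is that positions need not be recorded once the moves are put in a canonical order. We give a direct version of their argument for Pachner moves, which uses four bits per tetrahedron.

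\begin{theorem}\label{ball}
Let $T$ be a triangulation of a closed 3-manifold with $n$ tetrahedra, and let $m\geq 0$. Up to isomorphism, there are at most $2^{4n+10m}$ triangulations $T'$ with $n$ tetrahedra and $d(T,T')\leq m$.
\end{theorem}

\begin{proof}
Consider a sequence of $r\leq m$ moves from $T$ to $T'$. Since $T$ and $T'$ have the same size, the sequence creates as many tetrahedra as it deletes. By (i) it creates $5r/2$ of them, so $n+5r/2$ tetrahedra occur in all.

Give each of these tetrahedra a \emph{mark}, which is a subset of its four faces. If the tetrahedron is deleted by some move, its mark is its set of inner faces for that move. If it survives in $T'$, its mark is the set of all four faces. By (ii) the two cases cannot be confused. Interchanging moves as in Lemma \ref{commute} does not change any mark.

Suppose that an initial segment of the sequence has been performed, and let $U$ be the current triangulation. Call a site of $U$ \emph{ready} if the mark of each of its tetrahedra is the set of inner faces of that tetrahedron in the site. If some moves remain, then the site of the next one is ready. If none remain, then every mark has four elements and no site is ready.

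We claim that every ready site $R$ of $U$ is the site of a remaining move, and that this move can be brought to the front of the remaining sequence. The tetrahedra of $R$ have marks with at most three elements, so they are all eventually deleted. Let $\nu$ be the first remaining move that deletes one of them, say $\sigma$. By (iv), $R$ is still a site just before $\nu$. The inner faces of $\sigma$ in $R$ and in the site of $\nu$ are the same, since both sets equal the mark of $\sigma$. By (ii) the two sites have the same tetrahedra. The marks of these tetrahedra then show that the two sites have the same inner faces. By (iii), $\nu$ is the move at $R$. Finally, all the tetrahedra deleted by $\nu$ are present in $U$, so Lemma \ref{commute} lets us move $\nu$ past each of the remaining moves that precede it. This proves the claim.

Fix, once and for all, an ordered list of the tetrahedra of $T$ and a numbering of the vertices of each of them. For a tetrahedron with numbered vertices, a mark is one of $16$ letters. The following deterministic procedure takes a word in these letters as its input.

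\begin{enumerate}
\item Read $n$ letters and assign them, in order, as marks to the tetrahedra of $T$.
\smallskip
\item If no site of the current triangulation is ready, stop and output this triangulation.
\smallskip
\item Otherwise, among all ready sites and all their identifications with a complex $B_k$, take the lexicographically first with respect to the list and the vertex numberings. Perform the move there.
\smallskip
\item Append the new tetrahedra $F_k,\dots,F_4$ to the list, numbering their vertices in the order induced from a fixed order on the vertices of $\Delta$. Read one letter for each of them and assign it as its mark. Return to step (2).
\end{enumerate}

Given our sequence from $T$ to $T'$, run the procedure, and whenever it asks for a letter supply the mark of the tetrahedron in question. By the claim and induction, the moves performed so far always form an initial segment of a reordering of the sequence with the same marks and the same final triangulation. In particular, the new tetrahedra in step (4) are identified with tetrahedra of the sequence, so their marks are defined. The procedure stops exactly when no moves remain, and it then outputs a copy of $T'$. By that time it has read $n+5r/2$ letters.

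Extend this word arbitrarily to length $n+\lfloor 5m/2\rfloor$; the extra letters are never read. The procedure depends only on $T$ and the fixed numberings. Hence the number of possible isomorphism classes of $T'$ is at most
$$16^{\,n+5m/2}=2^{4n+10m}.\qedhere$$
\end{proof}

We can now show that almost every member of $\mathcal P_g$ is far from any given triangulation of the same size.

\begin{theorem}\label{main}
There is a constant $C$ with the following property. Let $g\geq 1$, and let $T$ be any triangulation of $\Sigma_g\times S^1$ with $n=12g-6$ tetrahedra. Then inequality \eqref{first} holds for all but a proportion of at most $2^{-n}$ of the classes $T'\in\mathcal P_g$.
\end{theorem}

\begin{proof}
Set $m=(\log t_g-7n)/10$. We have $2g\geq n/6$ and $g\geq n/12$, so \eqref{tg} gives
$$m\ \geq\ \frac{1}{60}\,n\log n-Cn$$
for a constant $C$ independent of $g$. If $m<0$ there is nothing to prove. Otherwise, by Theorem \ref{ball} and Lemma \ref{many}, the proportion of classes $T'\in\mathcal P_g$ with $d(T,T')\leq m$ is at most
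$$\frac{2^{4n+10m}}{2^{-2n}\,t_g}=2^{-n}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainintro} and Corollary \ref{nolinear}]
Apply Theorem \ref{main} with $T$ a member of $\mathcal P_g$. Since $2^{-n}<1$, some $T'\in\mathcal P_g$ satisfies \eqref{first}. The corollary follows because $\Sigma_g\times S^1$ is closed, orientable and irreducible for $g\geq 1$.
\end{proof}

\section{Simplicial triangulations}

For the upper bound in Theorem \ref{simplicial} we need two known results. A \emph{flip} in a triangulated surface replaces an edge by the other diagonal of the quadrilateral formed by its two adjacent triangles. The first result is the one-vertex case of the diameter estimate of Disarlo and Parlier \cite{DP}.

\begin{theorem}\label{flips}
There is a constant $C_1$ such that any two one-vertex triangulations of $\Sigma_g$ are related, up to homeomorphism, by at most $C_1\,g\log(g+1)$ flips.
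\end{theorem}

The second is the relative form of Pachner's theorem, due to Casali \cite{Casali}.

\begin{theorem}\label{relative}
Let $A$ and $A'$ be simplicial PL triangulations of a compact PL manifold that coincide on its boundary. Then $A$ can be transformed into $A'$, up to an isomorphism fixing the boundary, by finitely many Pachner moves that do not alter the boundary.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{simplicial}]
Let $\tau$ be a one-vertex triangulation of $\Sigma_g$, and let $\tau'$, $\tau''$ be its first and second barycentric subdivisions. Then $\tau''$ is a simplicial complex with $36(4g-2)$ triangles. Its vertices are the barycenters of the cells of $\tau'$. Orient each of its edges toward the barycenter of the cell of higher dimension; no triangle is then cyclic.

Divide $S^1$ into three intervals and apply \eqref{prism} to $\tau''$ over each of them. This gives a simplicial triangulation $S(\tau)$ of $\Sigma_g\times S^1$ with
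$$n=9\cdot 36\,(4g-2)=648(2g-1)$$
tetrahedra. Its isomorphism class depends only on the homeomorphism class of $\tau$.

We first prove the lower bound. Consider the set of triangles of $S(\tau)$ lying in $\Sigma_g\times\{0\}$, and the set of edges of $S(\tau)$ lying in the copy of the 1-skeleton of $\tau$ on this surface. Together with $S(\tau)$, these two sets determine the class of $\tau$, since the vertex of $\tau$ is the only point of its 1-skeleton of valence greater than two. There are $2n$ triangles and at most $6n$ edges in $S(\tau)$. As in Lemma \ref{many}, the triangulations $S(\tau)$ therefore represent at least $2^{-8n}t_g$ isomorphism classes.

Choose two of them, $S$ and $S'$, at maximal distance $m$. Theorem \ref{ball} gives $2^{4n+10m}\geq 2^{-8n}t_g$. By \eqref{tg},
$$d(S,S')=m\ \geq\ \frac{2g\log g-C_0\,g-12n}{10}.$$
This is at least $c_1n\log n$ for a suitable $c_1>0$ and all large $g$.

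For the upper bound, let $Q$ be a square. Each of its two diagonals defines a triangulation of $Q$. The construction above turns these into simplicial triangulations $A$, $A'$ of the solid torus $Q\times S^1$. The subdivision of $\partial Q$ and the orientations of its edges do not depend on the diagonal, so $A$ and $A'$ coincide on the boundary. By Theorem \ref{relative} they are related by a sequence of, say, $k_0$ moves that fix the boundary.

Suppose that $\tau_1$ and $\tau_2$ differ by a flip. Then $S(\tau_1)$ is obtained from a copy of $A$ and some further tetrahedra by pairing faces, and $S(\tau_2)$ is obtained from $A'$ and the same further tetrahedra by the same pairings. Some boundary faces of the solid torus may be paired with each other. This causes no difficulty, since Definition \ref{move} imposes conditions only on inner faces. The $k_0$ moves can thus be carried out in $S(\tau_1)$, and so $d(S(\tau_1),S(\tau_2))\leq k_0$. By Theorem \ref{flips},
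$$d(S,S')\ \leq\ k_0\,C_1\,g\log(g+1)\ \leq\ c_2\,n\log n$$
for a suitable constant $c_2$.
\end{proof}

\end{document}
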